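\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\braket}[2]{\langle{#1}|{#2}\rangle}
\newcommand{\tr}[1]{{\rm tr}\{#1\}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{{\rm E}[#1]}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}

\title{Fuzzy measurements and mutually unbiased bases give symmetric minimal tomography only in dimensions 2, 3, and 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions 2, 3, and 4, a symmetric informationally complete probability-operator measurement (SIC POM) is obtained when a fuzzy measurement of one basis is followed by a measurement in one of $d$ mutually unbiased bases. Kalev, Shang, and Englert, who observed this, asked how general the relation is. We prove that it holds in no other dimension: if their fuzzy-measurement scheme yields a SIC POM for $d\geq5$, then no two bases of the second step are unbiased. No group covariance is assumed. An extension to complex Kraus operators gives a negative answer to a question of Jedwab and Wiebe on constructing $d^2$ equiangular lines from mutually unbiased bases. The relation does survive asymptotically. For every complete set of mutually unbiased bases with $d\geq5$, the scheme gives a minimal informationally complete measurement whose frame spectrum agrees with that of a SIC POM to within a factor $1+O(d^{-1/4})$. This includes systems of qubits and of qutrits.
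\end{abstract}
\maketitle

\section{Introduction}
To determine the state of a $d$-level system from the statistics of a single probability-operator measurement (POM), one needs at least $d^2$ outcomes. Among the informationally complete (IC) POMs of this minimal size, the symmetric ones (SIC POMs) are optimal for linear state reconstruction \cite{renes04,scott06}. Their outcomes are $\ket{\psi}\bra{\psi}/d$, for $d^2$ normalized kets with $|\braket{\psi}{\psi'}|^2=1/(d+1)$ for each pair. Most known examples are orbits of the Heisenberg-Weyl (HW) group. A proof that such orbits exist for every $d$ was recently announced, following the work in Ref.~\cite{rw26}; see the account in Ref.~\cite{vara26}. We shall not rely on it.

A second standard tool of tomography is a complete set of mutually unbiased bases (MUB). These are $d+1$ orthonormal bases such that kets from different bases have squared overlap $1/d$. Complete sets exist whenever $d$ is a prime power \cite{wf89}.

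Kalev, Shang, and Englert \cite{kse12} connected the two structures by means of successive measurements. They showed that each HW SIC POM factors into a measurement with diagonal Kraus operators and a measurement in the Fourier basis. They also examined a first step that is a fuzzy version of the computational basis, with positive Kraus operators. For $d=2,3,4$, the second step can then be a measurement in one of $d$ MUB. A similar factorization, with complex diagonal Kraus operators, was given for $d=8$. The origin and the generality of this relation were left open.

The problem has also been raised in combinatorics. Jedwab and Wiebe \cite{jw-mub} took $d$ MUB derived from a relative difference set and multiplied one coordinate in each basis by a complex constant. They obtained $d^2$ equiangular lines for $d=2,3,4$, determined the modulus that the constant must have, and asked in their Question~1 whether the construction works for any $d>4$. The variant in which all $d$ bases coincide works for $d=2,3,8$, and was classified by the same authors \cite{jw-simple}. A different operational link, through the marginals of a SIC POM, was studied by Beneduci {\it et al.} \cite{beneduci13}. We know of no earlier answer to either of the two questions.

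In this work we show that the fuzzy-measurement relation is confined to $d=2,3,4$. For $d\geq5$ it fails already for a single pair of bases, whatever the SIC POM and whatever the bases. We then answer the question of Jedwab and Wiebe, in the negative, for every $d>4$ and every complex constant.

Two weaker forms of the relation do extend. If arbitrary phases are admitted in the diagonal Kraus operators, it holds for all HW SIC POMs in dimensions $p$ and $p^2$, with $p$ prime, for an elementary reason. If the fuzzy measurement is kept and exact symmetry is given up, any complete set of MUB leads to a minimal POM that is asymptotically as efficient as a SIC POM. The closest earlier result of this kind is due to Zhu and Wang \cite{zw26}. By perturbing one coordinate of an Alltop fiducial ket, they obtained an asymptotically flat frame spectrum for powers of primes $p\geq5$. Their construction for $d=2^n$ has a uniform spectral floor but is not asymptotically flat. Our bound covers all prime powers.

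The plan is as follows. Section~\ref{general} sets up the two-step scheme and explains the role of the phases. In Sec.~\ref{pair} we prove the obstruction for a pair of bases, and in Sec.~\ref{complete} we treat complete sets of bases with complex Kraus operators. Section~\ref{near} deals with the nearly symmetric measurements, and we conclude in Sec.~\ref{conclusions}.

\section{The general case}\label{general}
The first measurement has $d$ Kraus operators $A_k$, all diagonal in the computational basis, and outcomes ${\cal A}_k=A_k^\dagger A_k$. When outcome $k$ is found, the orthonormal basis $\{\ket{e_{k,j}}\}_{j=1}^d$ is measured. The over-all outcomes are
\begin{equation}\label{twostep}
{\cal P}_{k,j}=\frac1d\ket{\psi_{k,j}}\bra{\psi_{k,j}},\quad
\ket{\psi_{k,j}}=\sqrt d\,A_k^\dagger\ket{e_{k,j}},
\end{equation}
so that $\sum_j{\cal P}_{k,j}={\cal A}_k$.

Some unbiasedness is automatic. If the ${\cal P}$s form a SIC POM, then
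\begin{equation}\label{marginal}
\tr{{\cal A}_l{\cal P}_{k,j}}=\frac{1+\delta_{k,l}}{d(d+1)},
\end{equation}
independently of $j$. The ${\cal P}$s are linearly independent, so the $d$ operators ${\cal A}_l$ are too, and they span the diagonal operators. Therefore $\bra{l}{\cal P}_{k,j}\ket{l}$ does not depend on $j$, and equals $\bra{l}{\cal A}_k\ket{l}/d$. It follows that
\begin{equation}\label{flat}
|\braket{l}{e_{k,j}}|^2=\frac1d\quad\mbox{whenever}\quad\bra{l}{\cal A}_k\ket{l}\neq0.
\end{equation}
For a full-rank first step, every second-step basis is thus unbiased to the computational basis. What remains to be decided is whether these bases are unbiased to one another.

We shall use the fact that SIC POMs \cite{renes04} and complete sets of MUB \cite{kr05} are 2-designs. With $\ket{f}$ running over the kets of either structure,
\begin{equation}\label{design}
\sum_f\ket{f}\bra{f}\otimes\ket{f}\bra{f}=C\,(1+{\rm SWAP}),
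\end{equation}
where $C=d/(d+1)$ for a SIC POM and $C=1$ for the MUB. In particular,
\begin{equation}\label{design2}
\sum_f\braket{x}{f}^2\braket{f}{y}^2=2C\braket{x}{y}^2
\end{equation}
for any two kets $\ket{x}$ and $\ket{y}$.

\subsection{HW SIC POMs}
We first show that the relation is easily arranged when the phases of the $A_k$ are free. Let the computational kets be labeled by an abelian group $\Gamma$ of order $d$, and let $\{\ket{f_j}\}$ be the Fourier basis of $\Gamma$. We say that the second-step bases are of {\it group type} if, up to phases of the kets,
\begin{equation}\label{grouptype}
\ket{e_{k,j}}=V_k\ket{f_j}
\end{equation}
with diagonal unitary operators $V_k$. The MUB of Ref.~\cite{wf89} are of this type, with $\Gamma=\mathbb{Z}_p^n$.

\result{1}{If $d$ is a prime or the square of a prime, every HW SIC POM is realized by commuting Kraus operators, diagonal in a suitable basis, followed by a measurement in one of $d$ MUB.}

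Let $X$ and $Z$ be the shift and clock operators. Take the group generated by $Z$ if $d=p$, and by the commuting operators $X^p$ and $Z^p$ if $d=p^2$; the latter choice underlies the monomial representation of Ref.~\cite{monomial12}. This group is isomorphic to $\mathbb{Z}_p^n$ with $p^n=d$, and its elements other than the identity are traceless. Hence each of its characters occurs exactly once in a joint eigenbasis, which we take as the computational basis.

The SIC POM splits into $d$ orbits of this group. If $\ket{\phi_k}$ belongs to the $k$th orbit, that orbit consists of the kets $\sqrt d\,B_k\ket{f_j}$, where $B_k$ is diagonal with entries $\braket{l}{\phi_k}$. Now let the $V_k$ be those of Ref.~\cite{wf89}, and put $A_k^\dagger=B_kV_k^\dagger$. Then Eq.~\eqref{twostep} reproduces the SIC POM, which proves Result~1.

The argument also applies to Hoggar's SIC POM, with the diagonal three-qubit Pauli operators as the group, and so it covers all four dimensions considered in Ref.~\cite{kse12}. It is just the Fourier factorization of that paper with $V_k^\dagger V_k$ inserted. The appearance of MUB is therefore significant only when the phases of the Kraus operators are constrained, as they are for the fuzzy measurement.

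\subsection{Fuzzy measurements}
With $Z_k=\ket{k}\bra{k}$, a fuzzy measurement has the outcomes ${\cal A}_k=(1-\lambda)/d+\lambda Z_k$. Equation~\eqref{marginal} gives $\tr{{\cal A}_k^2}=2/(d+1)$, which means $\lambda^2=1/(d+1)$ \cite{kse12}. Positivity rules out the negative root for $d\geq4$, and from now on we take
\begin{equation}\label{lambda}
\lambda=\frac1s,\quad s=\sqrt{d+1},\quad \chi_0=\sqrt{2+s}.
\end{equation}
The outcomes then have full rank, so that Eq.~\eqref{flat} applies for all $l$.

Apart from an irrelevant over-all phase, the most general Kraus operator that is a function of ${\cal A}_k$ is given by
\begin{equation}\label{kraus}
A_k^\dagger=\sqrt{\frac{1-\lambda}{d}}\,\bigl(1+g_kZ_k\bigr),\quad g_k=\chi_k-1,
\end{equation}
where $|\chi_k|=\chi_0$. It multiplies the $k$th coordinate of the $k$th basis by $\chi_k$. The ansatz of Ref.~\cite{kse12} is the positive choice $\chi_k=\chi_0$, while Ref.~\cite{jw-mub} allows a common complex value $\chi_k=\chi$. We call a SIC POM {\it fuzzy} when it is presented in the form of Eqs.~\eqref{twostep} and~\eqref{kraus}.

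Fuzzy SIC POMs do exist beyond $d=4$. Suppose that the components of a fiducial ket have moduli proportional to $(\chi_0,1,\ldots,1)$. The Fourier factorization then has a fuzzy first step, and moving the phases into the second-step bases makes the Kraus operators positive. Such fiducial kets are known for $d=7$ and $19$ \cite{appleby05}, for further primes $d=n^2+3$ \cite{stark22}, and for $d=8$ \cite{jw-simple}. (The ket $(-2,1,1)$ of Ref.~\cite{jw-simple} likewise gives a solution with $d=3$ and $\lambda=1/2$, a case reported as unsolvable in Ref.~\cite{kse12}.) The obstruction that we derive next is therefore specific to the unbiasedness of the bases.

\section{Dimensions 5 and higher: A pair of bases}\label{pair}
Our main result is the following.

\result{2}{In a fuzzy SIC POM with positive Kraus operators and $d\geq5$, no two second-step bases are unbiased.

More generally, for $d\geq5$, the bases $m$ and $k$ of a fuzzy SIC POM are not unbiased if $\chi_m=\chi_k=\chi$ and $|\chi+1|>2$, except possibly when $d=8$ and $\re\chi^2=1$.}

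The first statement follows from the second because $\chi_0>2$. The proof has two parts. An inequality forces certain relative phases to take only two values, and a count of signs then bounds $d$.

\subsection{The overlap matrix}
Fix $m\neq k$, and allow $\chi_m\neq\chi_k$ for the moment. By Eq.~\eqref{flat}, we can choose the phases of the basis kets such that
\begin{equation}\label{gauge}
\braket{m}{e_{m,n}}=\braket{m}{e_{k,j}}=\frac1{\sqrt d}
\end{equation}
for all $n$ and $j$. We introduce the phase factors
\begin{equation}
u_n=\sqrt d\,\braket{e_{m,n}}{k},\quad v_j=\sqrt d\,\braket{k}{e_{k,j}},
\end{equation}
their products $w_{nj}=u_nv_j$, and the matrix
\begin{equation}
T_{nj}=\bra{e_{m,n}}(1-Z_m-Z_k)\ket{e_{k,j}},
\end{equation}
whose operator norm is at most 1. A bar denotes complex conjugation. The completeness of the two bases gives
\begin{align}
&\sum_nu_n=\sum_jv_j=0,\label{zerosum}\\
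&\sum_jT_{nj}=\sum_jT_{nj}\bar v_j=0,\label{right}\\
&\sum_nT_{nj}=\sum_n\bar u_nT_{nj}=0,\label{left}\\
&\sum_jT_{nj}\bar T_{n'j}=\delta_{n,n'}-\frac{1+u_n\bar u_{n'}}{d}.\label{rows}
\end{align}

In what follows we often omit the indices $n,j$; all products and powers are then taken entry by entry. The overlaps of the basis kets and of the SIC kets are
\begin{align}
G\equiv\braket{e_{m,n}}{e_{k,j}}&=T+\frac{1+w}{d},\label{G}\\
\frac{\braket{\psi_{m,n}}{\psi_{k,j}}}{1-\lambda}&=T+\frac{\bar\chi_m+\chi_kw}{d}.
\end{align}
Since $d=s^2-1$, the SIC condition reads
\begin{equation}\label{sic}
\Bigl|T+\frac{\bar\chi_m+\chi_kw}{d}\Bigr|^2=\frac1{(s-1)^2}=\frac1d+\frac{2(\chi_0^2-1)}{d^2}.
\end{equation}

Assume now that the two bases are unbiased, $|G|^2=1/d$. Subtracting this from Eq.~\eqref{sic} leaves an equation that is linear in $T$ and $\bar T$,
\begin{equation}\label{linear}
\re\bigl[\bar T(\bar g_m+g_kw)\bigr]+\frac1d\re(zw)=0,
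\end{equation}
where $z=\chi_m\chi_k-1$.

\subsection{An inequality for the phases}
Define
\begin{equation}
a=\frac1d\sum_nu_n^2,\qquad b=\frac1d\sum_jv_j^2.
\end{equation}
We multiply Eq.~\eqref{linear} by $2w$ and sum over $n$ and $j$. The sums of $T$ and of $\bar Tw$ vanish by Eq.~\eqref{right}, and we are left with
\begin{equation}\label{moment}
d\,(zab+\bar z)=-g_m\sum_{n,j}Tw-g_k\sum_{n,j}\bar Tw^2.
\end{equation}
By Eqs.~\eqref{right} and \eqref{left},
\begin{align}
\sum_{n,j}Tw&=\sum_{n,j}(u_n-a\bar u_n)\,T_{nj}\,(v_j-b\bar v_j),\nonumber\\
\sum_{n,j}\bar Tw^2&=\sum_{n,j}(u_n^2-a)\,\bar T_{nj}\,(v_j^2-b).
\end{align}
In both lines, the vector on the left has squared length $d(1-|a|^2)$, and the vector on the right has squared length $d(1-|b|^2)$. As $T$ is a contraction, Eq.~\eqref{moment} implies
\begin{equation}\label{key}
|zab+\bar z|\leq(|g_m|+|g_k|)\sqrt{(1-|a|^2)(1-|b|^2)}.
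\end{equation}
The left-hand side is at least $|z|(1-|ab|)$, and the square root is at most $1-|ab|$. Consequently,
\begin{equation}\label{force}
|z|>|g_m|+|g_k|\quad\mbox{implies}\quad|a|=|b|=1.
\end{equation}

We call the pair of bases {\it two-valued} if $|a|=|b|=1$, that is, if $u_n^2=a$ and $v_j^2=b$ for all $n$ and $j$. For $\chi_m=\chi_k=\chi$ we have $z=(\chi-1)(\chi+1)$, and the premise in \eqref{force} is exactly $|\chi+1|>2$.

\subsection{Two-valued pairs}\label{signs}
To finish the proof of Result~2, we show the following, without any assumption on $|\chi+1|$: {\it If $d\geq5$ and an unbiased pair with $\chi_m=\chi_k=\chi$ is two-valued, then $d=8$ and $\re\chi^2=1$.}

For such a pair, Eq.~\eqref{key} gives
\begin{equation}\label{wsquare}
w^2=ab=-\bar z/z,
\end{equation}
and so $\re(zw)=0$. Write $w=e^{2i\theta}$ with $0\leq\theta<\pi$, and $g=\chi-1=|g|e^{i\gamma}$. Then
\begin{equation}\label{cosine}
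\bar g+gw=2|g|\,e^{i\theta}\cos(\theta+\gamma).
\end{equation}
This cannot vanish, because the left-hand side of Eq.~\eqref{sic} would otherwise equal $|G|^2=1/d$. Equation~\eqref{linear} therefore says that $e^{-i\theta}T$ is purely imaginary. Since $e^{-i\theta}(1+w)$ is real, $|G|^2=1/d$ gives
\begin{equation}\label{Tsign}
T_{nj}=\frac{i}{d}\,\epsilon_{nj}\,e^{i\theta}\sqrt{d-2-2\re w},\quad\epsilon_{nj}=\pm1,
\end{equation}
and the square root is positive for $d\geq5$.

By Eq.~\eqref{zerosum}, $u_n$ takes each of its two values $d/2$ times, and so does $v_j$. Consider only the $d/2$ rows with one given value of $u_n$. The columns fall into two halves, on which $w=w_0$ and $w=-w_0$, respectively. Equation~\eqref{right} shows that each row of $T$ sums to zero on each half. Thus each half of a row contains as many plus signs as minus signs, and $d$ is a multiple of 4.

For two different rows among these, let $x_+$ and $x_-$ be the sums of $\epsilon_{nj}\epsilon_{n'j}$ over the two halves. Two sign vectors with equally many minus signs differ in an even number of places. Hence $x_\pm\equiv d/2\pmod 4$, and the inner product $x_++x_-$ of the two sign vectors is a multiple of 4. With $c=\re w_0$, Eq.~\eqref{rows} becomes
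\begin{equation}\label{count}
(d-2)(x_++x_-)+2d=2c\,(x_+-x_-).
\end{equation}
The right-hand side is at most $2d$. So either $x_++x_-\leq-4$, or else
\begin{equation}\label{partner}
|c|=1\quad\mbox{and}\quad x_+=-x_-=cd/2.
\end{equation}
In particular, different rows have different sign vectors. In the case \eqref{partner} one sign vector determines the other, so a given row is in this relation with at most one other row.

Now add up the $d/2$ sign vectors. If $|c|<1$, the squared length of the sum is at most
\begin{equation}
\frac d2\Bigl[d-4\Bigl(\frac d2-1\Bigr)\Bigr]=\frac d2(4-d),
\end{equation}
which is negative, a contradiction. If $|c|=1$, it is at most $\frac d2(8-d)$, which leaves only $d=8$. In that case $w=\pm1$, and $\re(zw)=0$ means $\re\chi^2=1$. This proves the claim, and with it Result~2.

The proof also shows how the solutions of Ref.~\cite{kse12} escape. For $d=2$ the matrix $T$ vanishes. For $d=4$ the bound $\frac d2(4-d)$ is zero rather than negative. The solution for $d=3$ uses the negative root $\lambda=-1/2$, for which $\chi=0$ and the premise in \eqref{force} fails.

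\section{Dimensions 5 and higher: Complete sets of bases}\label{complete}
Result~2 does not cover unequal phases, nor all common phases when $d\leq48$. More can be said if all $d$ bases are required to be mutually unbiased. Together with the computational basis they then form a complete set, and Eq.~\eqref{design2} is available.

\result{3}{The second-step bases of a fuzzy SIC POM are not a set of MUB in either of these cases:

{\rm(a)} $d\geq5$, all $\chi_k$ are equal, and the bases are of group type;

{\rm(b)} $d\geq49$, with arbitrary $\chi_k$ and arbitrary bases.}

Case (a) answers Question~1 of Ref.~\cite{jw-mub}. The bases used there are obtained by evaluating the characters of an abelian group $H$ on a $(d,d,d,1)$ difference set relative to a subgroup $N$ \cite{gr09}. The difference set meets each coset of $N$ once, and each basis consists of the characters with a given restriction to $N$. These bases are therefore of group type, with $\Gamma=H/N$. The permutation in the construction of Ref.~\cite{jw-mub} only relabels the bases, and $d^2$ equiangular lines always form a SIC POM. Hence that construction yields $d^2$ equiangular lines for no $d>4$.

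\subsection{A sum rule}
Suppose that the bases are mutually unbiased and that $\chi_k=\chi$ for all $k$. For each pair we keep the notation of Sec.~\ref{pair} and define
\begin{equation}
\varphi=\theta+\gamma,\quad W=e^{2i\varphi},\quad R=\re(e^{-i\theta}G).
\end{equation}
We write $\av{\,\cdot\,}$ for the average over $n$ and $j$; note that $\av{W}=0$. The left-hand side of Eq.~\eqref{sic} is $|G+(\bar g+gw)/d|^2$. With Eq.~\eqref{cosine} and $|G|^2=1/d$, we find that $\cos\varphi\neq0$ and
\begin{equation}\label{R}
R=\frac{|g|}{d}\Bigl(\frac{\kappa}{\cos\varphi}-\cos\varphi\Bigr),\quad
\kappa=\frac{\chi_0^2-1}{2|g|^2}.
\end{equation}

Equations~\eqref{zerosum}, \eqref{right}, and \eqref{G} give $\sum_jG=\sum_jG\bar w=1$. Adding and subtracting these two relations shows that $\sum_jR\cos\theta=1$ and $\sum_jR\sin\theta=0$, so that $\sum_jR\sin\varphi=\sin\gamma$. On inserting Eq.~\eqref{R}, we obtain
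\begin{equation}\label{tau}
\tau\equiv\av{\tan\varphi}=\frac{2y}{\chi_0^2-1},\quad y=\im\chi,
\end{equation}
for every pair.

Next, we apply Eq.~\eqref{design2} to the complete set of MUB, with the two kets $\ket{e_{m,n}}$ and $\ket{m}$. The computational basis and the $m$th basis each contribute $\braket{e_{m,n}}{m}^2$, which exhausts the right-hand side. The other bases must therefore contribute zero,
\begin{equation}\label{Gsquare}
\sum_{k(\neq m)}\sum_jG_{nj}^2=0.
\end{equation}
When $m$ and $k$ exchange their roles, the phase convention \eqref{gauge} changes. Apart from a transposition, $w$ stays the same and $G$ is replaced by $\bar Gw$. Moreover,
\begin{equation}
G^2+\bar G^2w^2=w\,(4R^2-2/d).
\end{equation}
Summing Eq.~\eqref{Gsquare} over $n$ and $m$ thus gives $\sum_{m<k}\av{WR^2}=0$. We insert Eq.~\eqref{R} and use $W\sec^2\varphi=2-\sec^2\varphi+2i\tan\varphi$ to arrive at the sum rule
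\begin{equation}\label{sumrule}
\sum_{m<k}\Bigl\{\kappa^2\bigl(2-\av{\sec^2\varphi}+2i\tau\bigr)+\frac{1+\av{W^2}}{4}\Bigr\}=0.
\end{equation}

\subsection{Bases of group type}
Now let the bases be of group type, and let $r$ be the order of $k-m$ in $\Gamma$. Up to constant factors, $u_n$ and $v_j$ run through the values of the characters of $\Gamma$ at $k-m$. Hence $\varphi$ is distributed uniformly, modulo $\pi$, over the angles $\varphi_0+\pi l/r$ with $l=1,\ldots,r$. The identity
\begin{equation}
\frac1r\sum_{l=1}^r\tan\Bigl(\varphi_0+\frac{\pi l}{r}\Bigr)=-\cot\Bigl(r\varphi_0+\frac{r\pi}{2}\Bigr)
\end{equation}
and its derivative with respect to $\varphi_0$ show that
\begin{equation}\label{sec}
\av{\sec^2\varphi}=r(1+\tau^2).
\end{equation}
If $r\geq3$, then $\av{W^2}=0$. If $r=2$, the pair is two-valued, and Eq.~\eqref{wsquare} gives
\begin{equation}
W^2=-\frac{\bar z\,g^2}{z\,\bar g^2}=-\frac{(\chi_0^2-1+2iy)^2}{|\chi-1|^2|\chi+1|^2}.
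\end{equation}
Let $q$ be the fraction of pairs with $r=2$. After a nonzero factor is removed, the imaginary part of Eq.~\eqref{sumrule} reads
\begin{equation}\label{imag}
y\,\Bigl(\frac{|\chi+1|^2}{|\chi-1|^2}-q\Bigr)=0.
\end{equation}

Suppose first that $d$ is even. Then $\Gamma$ has an element of order 2, so there is a two-valued pair. By Sec.~\ref{signs}, $d=8$ and $\re\chi^2=1$. Since $|\chi|^2=5$, we have $\re\chi=\pm\sqrt3$ and $y^2=2$. Equation~\eqref{imag} then requires $q=2\pm\sqrt3$, which is impossible because $q$ is rational.

Suppose next that $d$ is odd. Then $q=0$, and Eq.~\eqref{imag} forces $y=0$, so that $\chi=\pm\chi_0$ and $\tau=0$. With Eq.~\eqref{sec}, the real part of the sum rule gives
\begin{equation}\label{order}
r_{\rm av}-2=\frac1{4\kappa^2}=\Bigl(\frac{\chi-1}{\chi+1}\Bigr)^2,
\end{equation}
where $r_{\rm av}$ is the mean of $r$ over all pairs. As $r_{\rm av}$ is rational, so is $\chi/(\chi^2+1)$, and so is its square
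\begin{equation}
\frac{2+s}{d+10+6s}.
\end{equation}
For irrational $s$ this requires $d+10=12$, which is excluded. Hence $s$ is an integer. Then $\chi^2$ is an integer and $\chi$ is rational, so $\chi$ is an integer. Result~2 demands $|\chi+1|\leq2$, whereas $|\chi|>2$. This leaves $\chi=-3$, that is $s=7$ and $d=48$, which is not odd. Case (a) is proved.

\subsection{Unequal phases}
For $d\geq49$ we have $\chi_0>3$, and therefore
\begin{equation}
|z|\geq\chi_0^2-1>2(\chi_0+1)\geq|g_m|+|g_k|
\end{equation}
for any choice of phases. If the bases are mutually unbiased, \eqref{force} shows that every pair has $|a|=|b|=1$.

We apply Eq.~\eqref{design2}, with the kets $\ket{m}$ and $\ket{k}$, once to the SIC POM and once to the complete set of MUB. Both sums vanish, and the computational basis does not contribute. Apart from the common factor $(1-\lambda)^2$, the two sums differ only in the terms from the bases $m$ and $k$. Their difference is
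\begin{equation}
(\chi_m^2-1)\frac{a}{d}+(\bar\chi_k^2-1)\frac{\bar b}{d}=0.
\end{equation}
Thus $|\chi_k^2-1|$ does not depend on $k$. Since $|\chi_k|=\chi_0$, neither does $\re\chi_k^2$, and the $\chi_k$ take at most four values. Two of them must coincide, and their common value obeys $|\chi+1|\geq\chi_0-1>2$. This contradicts Result~2, and proves case (b).

\section{Prime-power dimensions: Nearly symmetric measurements}\label{near}
Throughout this section the Kraus operators are positive, $g=\chi_0-1$, and
\begin{equation}
\eta=\frac{2g}{\sqrt d}=O(d^{-1/4}).
\end{equation}
The expression $\eta^2=4(\chi_0-1)/[(\chi_0+1)(\chi_0^2-3)]$ decreases as $\chi_0$ grows, and $\eta<1$ for $d=5$. Hence $\eta<1$ for all $d\geq5$.

The second-step bases of a fuzzy SIC POM are always nearly unbiased in high dimensions. Indeed, Eq.~\eqref{sic} and the triangle inequality give
\begin{equation}
\biggl|\sqrt d\,|\braket{e_{m,n}}{e_{k,j}}|-\sqrt{\frac{s+1}{s-1}}\biggr|\leq\eta
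\end{equation}
for $m\neq k$. We now prove a converse: exactly unbiased bases give a nearly symmetric POM.

The relevant figure of merit is the spectrum of the frame superoperator,
\begin{equation}
{\cal F}(Y)=\sum_{k,j}\ket{\psi_{k,j}}\bra{\psi_{k,j}}Y\ket{\psi_{k,j}}\bra{\psi_{k,j}},
\end{equation}
on the traceless operators $Y$. For a SIC POM all these $d^2-1$ eigenvalues $\mu$ equal $d/(d+1)$. For an IC POM of the form \eqref{twostep} with normalized kets, linear reconstruction from $M$ copies of the completely mixed state has the mean squared Hilbert-Schmidt error $M^{-1}\sum\mu^{-1}$ \cite{scott06,zw26}.

\result{4}{Let $d\geq5$, and take any complete set of MUB. Perform the fuzzy measurement of one basis, with $\lambda=1/\sqrt{d+1}$, and assign the other $d$ bases to its outcomes in any order. The over-all POM is minimal and IC, with
\begin{equation}\label{spectrum}
(1-\lambda)^2(1-\eta)^2\leq\mu\leq(1-\lambda)^2(1+\eta)^2
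\end{equation}
for all $\mu$. Its mean squared error exceeds the SIC value by a factor of at most
\begin{equation}\label{mse}
\Bigl(\frac{1+\eta^2}{1-\eta^2}\Bigr)^2=1+O(d^{-1/2}).
\end{equation}}

The kets $\ket{\psi_{k,j}}$ are normalized, because $(1-\lambda)[1+(\chi_0^2-1)/d]=1$. The eigenvalues of ${\cal F}$ are the squared singular values of the map that takes $Y$ to the array $\bra{\psi_{k,j}}Y\ket{\psi_{k,j}}$. If $Y$ is diagonal, this array is
\begin{equation}
\frac{1-\lambda}{d}\tr{Y}+\lambda\bra{k}Y\ket{k},
\end{equation}
which does not depend on $j$. If $Y$ has a vanishing diagonal, the sum over $j$ is $d\,\tr{{\cal A}_kY}=0$. The two kinds of arrays are orthogonal, so that the two kinds of operators can be treated separately. On the diagonal operators, ${\cal F}$ has the eigenvalue $d$ for the identity, and the eigenvalue $d\lambda^2=d/(d+1)$ for all traceless ones.

For $Y$ with a vanishing diagonal,
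\begin{align}\label{three}
\frac{\bra{\psi_{k,j}}Y\ket{\psi_{k,j}}}{1-\lambda}
={}&\bra{e_{k,j}}Y\ket{e_{k,j}}+g\bra{e_{k,j}}Y\ket{k}\braket{k}{e_{k,j}}\nonumber\\
&+g\braket{e_{k,j}}{k}\bra{k}Y\ket{e_{k,j}}.
\end{align}
Regard the three terms as arrays in $k$ and $j$. By Eq.~\eqref{design}, the first has squared length $\tr{Y^\dagger Y}$, since neither the trace of $Y$ nor the computational basis contributes. The second has squared length
\begin{equation}
\frac{g^2}{d}\sum_{k,j}|\bra{e_{k,j}}Y\ket{k}|^2=\frac{g^2}{d}\tr{Y^\dagger Y},
\end{equation}
and so has the third. The triangle inequality now gives Eq.~\eqref{spectrum} for these $d^2-d$ eigenvalues. Because ${\cal F}$ has trace $d^2$, their mean is $\mu_0=d/(d+1)$. Hence $\mu_0$ lies in the same interval, and Eq.~\eqref{spectrum} holds for all $\mu$. In particular, ${\cal F}$ is invertible and the POM is IC.

Finally, let $L$ and $U$ be the two bounds in Eq.~\eqref{spectrum}. For $L\leq\mu\leq U$ we have $1/\mu\leq(L+U-\mu)/(LU)$. The mean of $\mu_0/\mu$ is therefore at most
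\begin{equation}
\frac{\mu_0(L+U-\mu_0)}{LU}\leq\frac{(L+U)^2}{4LU},
\end{equation}
which is Kantorovich's inequality. The right-hand side equals the expression in Eq.~\eqref{mse}, and Result~4 follows.

Approximately symmetric POMs with bounded overlaps go back to Klappenecker {\it et al.} \cite{krsw05}. The idea of flattening the whole spectrum by a one-coordinate perturbation of size $d^{-1/4}$ is that of Zhu and Wang \cite{zw26}, who used Alltop kets and characteristic $p\geq5$. Result~4 shows that unbiasedness alone suffices, although the resulting POM need not be HW covariant. It therefore applies to $d=2^n$ and $d=3^n$ as well. For qubits, the lower bound in Eq.~\eqref{spectrum} tends to the optimal value 1, and it exceeds the bound $4/9$ of Ref.~\cite{zw26} from ten qubits on.

\section{Conclusions}\label{conclusions}
A fuzzy measurement with positive Kraus operators, followed by a measurement in one of $d$ MUB, can realize a SIC POM if and only if $d=2$, $3$, or $4$. The existence in these dimensions is due to Ref.~\cite{kse12}. We have shown that, in every higher dimension, not even two of the bases can be unbiased. A complex rescaling constant does not help for bases of group type, which settles Question~1 of Ref.~\cite{jw-mub}, and for $d\geq49$ no choice of constants and of MUB works. By contrast, arbitrary diagonal phases restore the relation for all HW SIC POMs in dimensions $p$ and $p^2$, and an approximate relation holds for every complete set of MUB.

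Two cases are not decided here. For $5\leq d\leq48$, we have not excluded all nonpositive Kraus operators of the form \eqref{kraus} when the $\chi_k$ are unequal or the MUB are not of group type. We also do not know whether positive diagonal Kraus operators that are not fuzzy can be combined with MUB to give a SIC POM for some $d\geq5$.

\end{document}
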